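\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\base}{\mathcal{S}}
\newcommand{\site}{\mathcal{C}}
\newcommand{\fami}{\mathcal{K}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\wisc}{\mathbf{WISC}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\czf}{\mathbf{CZF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cell}{\mathtt{cell}}
\newcommand{\below}{{\downarrow}}
\newcommand{\upto}{{\Downarrow}}

\title{Acyclic Resolutions from $W$-Types with Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

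\begin{abstract}
  Sheaf cohomology is usually defined using injective resolutions,
  which need not exist without the axiom of choice. We consider the
  problem, raised by Blechschmidt, of finding constructive resolutions
  to replace them.

  Adapting Swan's construction of $W$-types with reductions, we will
  show that in a $\Pi W$-pretopos satisfying the weak choice axiom
  $\wisc$, every sheaf of modules on a site embeds functorially in a
  sheaf that is injective relative to any given family of
  monomorphisms. It follows that sheaf cohomology and $\Ext$ are
  derived functors, computed in each degree by functorial resolutions.

  We will also show that in every elementary topos each module embeds
  in a flabby module. This answers a question of Blechschmidt, and
  needs no choice at all.

  Finally, we will see that the effective topos does not have enough
  injective abelian groups, and that its flabby groups need not be
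  acyclic.
\end{abstract}

\section{Introduction}

To compute the cohomology of a sheaf $M$, one embeds it in a sheaf
with no higher cohomology, does the same for the cokernel, and so on.
The standard source of such sheaves is the theorem of Baer \cite{baer}
and Grothendieck \cite{tohoku} that there are enough injectives. Its
proof has two parts. One adjoins solutions to a set of extension
problems by transfinite recursion, and then uses Zorn's lemma to see
that all other extension problems have been solved too.

The theorem depends on choice. Blass \cite{blass} gave a model of $\zf$
in which the only injective abelian group is zero. He also recovered
enough injectives from a weak choice principle, by an argument that
uses classical logic and power sets. Injectives in toposes were studied
by Harting \cite{harting}, and further constructive obstructions appear
in \cite{abgs,montaruli}. The resulting difficulty in defining derived
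functors for elementary toposes is listed as an open problem by Tenorio
and Mariano \cite[Section 5]{tenoriomariano}.

Blechschmidt \cite{blechschmidt} suggested using flabby sheaves in
place of injective ones, and identified two obstacles. Firstly, it was
open whether one can prove intuitionistically that every module embeds
in a flabby module. In the effective topos he proved this for
$\neg\neg$-separated modules, and in general he proposed using a
quotient inductive type. Secondly, the known proofs that flabby sheaves
are acyclic use Zorn's lemma.

We will approach the problem with an idea due to Swan \cite{swan}. He
replaces the transfinite recursion in the small object argument by a
$W$-type. The arities of this $W$-type are covers of the intended
arities, supplied by the axiom $\wisc$. One keeps only the hereditarily
well defined trees, and imposes \emph{reductions}, which identify a
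tree with one of its arguments.

For homological algebra it is not enough that such an object exists. We
also need to know that the reductions do not identify distinct elements
of $M$. Classically one checks this along a well ordered chain of
pushouts, whereas our trees are not linearly ordered and do not have
decidable equality. We will prove it by induction over the trees
themselves. The outcome is that sheaves have enough injectives relative
to any family of monomorphisms (theorem \ref{thm:relinj}). For a
suitable family these relative injectives are acyclic (theorem
\ref{thm:acyclic}), with no appeal to Zorn's lemma, excluded middle or
power sets.

These two theorems do assume $\wisc$. It holds in Grothendieck and
realizability toposes over $\mathbf{ZFC}$ and for the setoids of
Martin-L\"of type theory \cite{vdberg}. From $\wisc$ alone we obtain
acyclicity in any prescribed finite range of degrees, which suffices to
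construct all the derived functors. Over $\zf + \wisc$ a single
resolution works in all degrees.

We will also deal with Blechschmidt's two obstacles as he stated them.
Every elementary topos has enough flabby modules (theorem
\ref{thm:flabby}). However, flabby modules need not be acyclic, even in
the effective topos. The same example shows that the effective topos
does not have enough injectives (corollary \ref{cor:noinj}), so the
restriction to a family of monomorphisms cannot be removed.

\subsection{On the Metatheory}

Until the end of section \ref{sec:acyclic} we work in the internal
language of a $\Pi W$-pretopos $\base$, and call its objects
\emph{sets}. We have finite lists, quotients and dependent $W$-types
\cite{gambinohyland}. Statements about all sets or all modules are read
as schemes valid in every slice, that is, in the stack semantics
\cite{shulman}. Readers who prefer set theory can take $\base$ to be
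the sets of $\czf$ with $W$-types, or of $\zf$.

We will prove a given predicate by induction on a $W$-type, which is
valid because an initial algebra has no proper subalgebras. We will
never define a predicate or a family of sets by recursion, so no
universe is needed.

\section{Modules on a Site}

\subsection{Definitions}

Fix a small category $\site$ with a set of \emph{basic} sieves. A sieve
is \emph{covering} if it contains a basic sieve, and we assume that the
covering sieves satisfy the axioms for a Grothendieck topology. A
property of a section holds \emph{locally} if it holds for all its
restrictions along some covering sieve. Taking the trivial site gives
ordinary modules in $\base$ as a special case of what follows.

Fix also a presheaf of rings $R$. By a \emph{module} we mean a presheaf
of left $R$-modules, and by a \emph{sheaf} a module that is a sheaf. We
write $|L|$ for the set $\Sigma_{U \in \site} L(U)$ of all sections of
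$L$. A module is \emph{separated} if every section that is locally zero
is zero. The quotient $L^s$ of $L$ by its locally zero sections is
separated, by the local character of covering sieves, and it is the
universal separated module under $L$.

Direct sums over arbitrary index sets exist, as quotients of sets of
finite formal sums. We write $R[X]$ for the free module on a presheaf
of sets $X$, and $R[U]$ when $X$ is represented by $U$.

\begin{definition}
  Let $\fami = (K_i \subseteq L_i)_{i \in I}$ be a family of modules
  with submodules. A module $T$ is \emph{$\fami$-injective} if for each
  $i \in I$, every homomorphism $K_i \rightarrow T$ has an extension to
  $L_i$.
\end{definition}

\subsection{Pushouts without Case Distinctions}

We will need to adjoin a solution to an extension problem without
knowing whether it has been adjoined already. The proposition $p$ below
stands for the statement that it has.

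\begin{lemma}
  \label{lem:pushout}
  Let $Y$ be separated, let $K \subseteq L$ be a submodule, and let
  $\varphi \colon K \rightarrow Y$. Let $p$ be a proposition, and
  suppose that under the assumption $p$ we are given an extension
  $\chi \colon L \rightarrow Y$ of $\varphi$. Then there are a
  separated module $Y'$, a monomorphism $\iota \colon Y \rightarrow Y'$
  and an extension $\lambda \colon L \rightarrow Y'$ of $\iota\varphi$,
  such that $\lambda = \iota\chi$ if $p$ holds.
\end{lemma}

\begin{proof}
  Let $K'$ consist of the sections $l$ of $L$ such that $l \in K$ or
  $p$ holds. Define $\psi \colon K' \rightarrow Y$ to be $\varphi$ in
  the first case and $\chi$ in the second. These agree when both apply.
  Given finitely many sections of $K'$, either they all lie in $K$ or
  $p$ holds. Hence $K'$ is a submodule and $\psi$ is a homomorphism.

  Let $N$ be the submodule of $Y \oplus L$ consisting of the pairs
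  $(\psi(k), -k)$ with $k \in K'$. Put $Y' := ((Y \oplus L)/N)^s$, with
  $\iota$ and $\lambda$ induced by the two inclusions. Then $\lambda$
  agrees with $\iota\psi$ on $K'$, which gives the required equations.
  If $\iota(y) = 0$, then $(y, 0)$ is locally of the form
  $(\psi(k), -k)$. So $y$ is locally zero, and therefore zero.
\end{proof}

As a first application we recall the following standard fact.

\begin{lemma}
  \label{lem:free}
  If $X \subseteq X'$, then $R[X] \rightarrow R[X']$ is monic.
\end{lemma}

\begin{proof}
  Free modules are computed objectwise, so we may assume that the site
  is trivial. An equation in $R[X']$ involves only finitely many
  generators, so it suffices to consider $X' = X \cup \{x\}$. Apply
  lemma \ref{lem:pushout} with $Y = R[X]$, $K = 0$ and $L = R$, taking
  $p$ to be $x \in X$ and $\chi(r) := rx$. Sending $x$ to $\lambda(1)$
  extends the monomorphism $\iota$ to $R[X']$.
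\end{proof}

\begin{lemma}
  \label{lem:sheaf}
  A separated module that is injective relative to the inclusions
  $R[S] \subseteq R[U]$, for $S$ a basic sieve on $U$, is a sheaf.
\end{lemma}

\begin{proof}
  Given a matching family on a covering sieve, restrict it to a basic
  sieve and extend to a section over $U$. The restrictions of this
  section agree locally with the given family. By separatedness they
  agree exactly, and the section is unique.
\end{proof}

\section{Constructing Relative Injectives in $\Pi W$-Pretoposes}

\subsection{Review of Cover Bases and $\wisc$}

We use the following form of the definitions in \cite{vdberg} and
\cite[Section 3.1]{swan}.

\begin{definition}
  A \emph{cover base} for a family of sets $(X_i)_{i \in I}$ is a
  family of surjections $q_j \colon A_j \twoheadrightarrow X_i$,
  indexed by $i \in I$ and $j \in J_i$, with the following property.
  For every $i$ and every family of inhabited sets
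  $(Y_x)_{x \in X_i}$, there exist $j \in J_i$ and an element of
  $\Pi_{a \in A_j} Y_{q_j(a)}$.

  The axiom $\wisc$ says that every family of sets has a cover base.
\end{definition}

\subsection{Construction of the Embedding}

In this subsection we fix a separated module $M$, a family
$\fami = (K_i \subseteq L_i)_{i \in I}$, and a cover base
$q_j \colon A_j \twoheadrightarrow |K_i|$. For $a \in A_j$ we write
$U_a$ for the object over which the section $q_j(a)$ lies.

\subsubsection{Outline of the Construction}

We want a module $T$ containing $M$, with a copy of $L_i$ attached
along each homomorphism $\varphi \colon K_i \rightarrow T$. We call
such a copy a \emph{cell}. Each value of $\varphi$ should be a finite
sum of sections of $M$ and of earlier cells. We cannot choose these
sums as a function on $|K_i|$, but we can do so on some $A_j$.
Following Swan, we therefore take the cells to be trees that branch
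over the sets $A_j$.

An arbitrary choice of sums need not describe a homomorphism. Attaching
a cell along it would impose new relations on earlier cells, and
possibly on $M$. To exclude such trees we define a module $T_D$ for
every set of trees $D$ that is closed under subtrees. We then test each
tree in the module built from its own proper subtrees.

The main step is to show that, among trees that pass this test
hereditarily, enlarging $D$ always gives a monomorphism. This will be
used twice. It shows that $M$ embeds in $T$. It also shows that a sum
of relations holding in $T$ already holds among the subtrees involved,
so that every homomorphism $K_i \rightarrow T$ yields a tree that
passes the test.

\subsubsection{The Cells}

We define sets $W_i$ of \emph{cells of type $i$} inductively, and write
$W$ for their disjoint union. For $c \in W_i$ we put $K_c := K_i$ and
$L_c := L_i$. A \emph{term over $U$} is a formal expression
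\begin{equation*}
  m + \langle c_1, l_1 \rangle + \cdots + \langle c_n, l_n \rangle
\end{equation*}
where $n \geq 0$, $m \in M(U)$, $c_r \in W$ and $l_r \in L_{c_r}(U)$.
There is a single rule for forming cells.

\begin{quote}
  If $j \in J_i$ and $\alpha$ assigns to each $a \in A_j$ a term
  $\alpha(a)$ over $U_a$, then $\cell(j, \alpha)$ is an element of
  $W_i$.
\end{quote}

This is a dependent $W$-type over $I$. A constructor consists of $j$
together with, for each $a$, the data $m$, $n$, the types $i_r$ and the
sections $l_r \in L_{i_r}(U_a)$. Its arity is the set of pairs
$(a, r)$, and the reindexing map sends $(a, r)$ to $i_r$.

The \emph{children} of $\cell(j, \alpha)$ are the cells $c_r$ occurring
in the terms $\alpha(a)$. We write $\below c$ for the set of cells
reached from $c$ by a nonempty finite chain of children, and
$\upto c := \below c \cup \{c\}$. Thus $\below c$ is the union of the
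sets $\upto e$ for $e$ a child of $c$. A subset $D \subseteq W$ is
\emph{closed} if it contains the children of its elements. Given a
finite list of cells $\vec{d} = (d_1, \ldots, d_n)$ we write
\begin{equation*}
  D[\vec{d}\,] := D \cup \upto d_1 \cup \cdots \cup \upto d_n .
\end{equation*}

\begin{definition}
  For closed $D$, let $Q_D$ be the quotient of
  $M \oplus \bigoplus_{c \in D} L_c$ by the submodule generated by the
  \emph{reductions}
  \begin{equation}
    \label{eq:reduction}
    \langle c, q_j(a) \rangle = \alpha(a)
    \qquad \text{for } c = \cell(j, \alpha) \in D \text{ and } a \in A_j .
  \end{equation}
  We define $T_D := (Q_D)^s$.
\end{definition}

Every section of $T_D$ is denoted by a term whose cells lie in $D$. A
homomorphism from $T_D$ to a separated module amounts to homomorphisms
out of $M$ and out of each $L_c$, for $c \in D$, that satisfy
\eqref{eq:reduction}. In particular $T_\emptyset = M$, and inclusions
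$D \subseteq D'$ induce compatible maps $T_D \rightarrow T_{D'}$.

\begin{definition}
  A cell $c = \cell(j, \alpha)$ is \emph{well defined} if there is a
  homomorphism $\varphi_c \colon K_c \rightarrow T_{\below c}$ such
  that $\varphi_c(q_j(a)) = \alpha(a)$ for all $a \in A_j$. It is
  \emph{good} if every element of $\upto c$ is well defined. We write
  $G$ for the set of good cells.
\end{definition}

The map $\varphi_c$ is unique when it exists, since $q_j$ is
surjective. The set $G$ is closed. Note that the definition is not
recursive, because $T_{\below c}$ makes sense whether or not the cells
below $c$ are well defined.

\subsubsection{Proof that the Maps are Monic}

\begin{lemma}
  \label{lem:finite}
  Let $D \subseteq D'$ be closed. If $T_D \rightarrow T_{D[\vec{d}\,]}$
  is monic for every finite list $\vec{d}$ of elements of $D'$, then
  $T_D \rightarrow T_{D'}$ is monic.
\end{lemma}

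\begin{proof}
  Suppose that a term $t$ with cells in $D$ denotes zero in $T_{D'}$.
  Then there is a covering sieve such that $t \cdot f = 0$ in $Q_{D'}$
  for each $f$ in it. Fix such an $f$. The equation $t \cdot f = 0$
  follows by a finite calculation from the laws of the direct sum and
  finitely many multiples of restrictions of reductions. Let $\vec{d}$
  list the cells mentioned in this calculation. Then the same
  calculation is valid in $Q_{D[\vec{d}\,]}$, and so $t \cdot f = 0$ in
  $T_D$ by hypothesis. Hence $t$ is locally zero in the separated
  module $T_D$.
\end{proof}

\begin{lemma}
  \label{lem:onecell}
  Let $D$ be closed, and let $c$ be a well defined cell with
  $\below c \subseteq D$. Then $T_D \rightarrow T_{D \cup \{c\}}$ is
  monic.
\end{lemma}

\begin{proof}
  We apply lemma \ref{lem:pushout} to $Y = T_D$ and
  $K_c \subseteq L_c$. For $\varphi$ we take $\varphi_c$ followed by
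  $T_{\below c} \rightarrow T_D$. We take $p$ to be $c \in D$, and in
  that case put $\chi(l) := \langle c, l \rangle$. This extends
  $\varphi$ by \eqref{eq:reduction} and the surjectivity of $q_j$. We
  obtain a monomorphism $\iota \colon T_D \rightarrow Y'$ and a map
  $\lambda \colon L_c \rightarrow Y'$.

  Now map $M$, and $L_d$ for $d \in D$, to $Y'$ through $\iota$, and
  map $L_c$ to $Y'$ by $\lambda$. If $c \in D$ then the two
  prescriptions for $L_c$ agree, so we have a family of maps indexed by
  $D \cup \{c\}$. The reductions for $d \in D$ hold because they hold
  in $T_D$. Those for $c$ hold because
  \begin{equation*}
    \lambda(q_j(a)) = \iota\varphi(q_j(a)) = \iota(\alpha(a)) .
  \end{equation*}
  Hence the monomorphism $\iota$ factors through
  $T_D \rightarrow T_{D \cup \{c\}}$.
\end{proof}

\begin{lemma}
  \label{lem:monic}
  For every closed $D \subseteq G$, the map $T_D \rightarrow T_G$ is
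  monic.
\end{lemma}

\begin{proof}
  Fix $D$. We prove the following by induction on $c \in W$.
  \begin{quote}
    If $c$ is good, then for every finite list of cells $\vec{d}$, the
    map $T_{D[\vec{d}\,]} \rightarrow T_{D[\vec{d}, c]}$ is monic.
  \end{quote}
  This quantifies only over sets, so it defines a predicate on $W$.

  Suppose that $c$ is good, and put $D_0 := D[\vec{d}\,]$. The children
  of $c$ are good. Applying the inductive hypothesis to them one at a
  time, we see that $T_{D_0} \rightarrow T_{D_0[\vec{e}\,]}$ is monic
  for every finite list $\vec{e}$ of children of $c$. If $\vec{b}$ is
  any finite list of elements of $D_0 \cup \below c$, then
  $D_0[\vec{b}\,] \subseteq D_0[\vec{e}\,]$ for some such $\vec{e}$,
  and so $T_{D_0} \rightarrow T_{D_0[\vec{b}\,]}$ is monic too. By
  lemma \ref{lem:finite}, $T_{D_0} \rightarrow T_{D_0 \cup \below c}$
  is monic. Composing with the monomorphism from lemma
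  \ref{lem:onecell} completes the induction.

  It follows that $T_D \rightarrow T_{D[\vec{d}\,]}$ is monic for every
  finite list of good cells. We conclude by lemma \ref{lem:finite}.
\end{proof}

\subsubsection{The Extension Property}

\begin{lemma}
  \label{lem:extension}
  The module $T_G$ is $\fami$-injective.
\end{lemma}

\begin{proof}
  Let $\varphi \colon K_i \rightarrow T_G$. For each $k \in |K_i|$
  there is a term with good cells that denotes $\varphi(k)$. The cover
  base gives us $j \in J_i$ and a function $\alpha$ on $A_j$ such that
  $\alpha(a)$ is such a term for $q_j(a)$. Put $c := \cell(j, \alpha)$.

  The children of $c$ are good, so $\below c \subseteq G$, and
  $T_{\below c} \rightarrow T_G$ is monic by lemma \ref{lem:monic}.
  Since $q_j$ is surjective, every value of $\varphi$ lies in the image
  of this map. Therefore $\varphi$ factors through a homomorphism
  $K_i \rightarrow T_{\below c}$, which shows that $c$ is well defined,
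  and hence good. By \eqref{eq:reduction}, the map
  $l \mapsto \langle c, l \rangle$ extends $\varphi$.
\end{proof}

\begin{lemma}
  \label{lem:functor}
  The module $T_G$ is functorial in $M$, and $M \rightarrow T_G$ is
  natural.
\end{lemma}

\begin{proof}
  Given $u \colon M \rightarrow M'$, we define a map $u_\ast$ on cells
  by recursion, applying $u$ to the first summand of each term. It maps
  the children of $c$ onto the children of $u_\ast c$, and so maps
  $\below c$ onto $\below u_\ast c$. It also takes reductions to
  reductions, and so induces maps $T_D \rightarrow T'_{u_\ast D}$,
  where $T'$ is the construction for $M'$. Composing with $\varphi_c$
  shows that $u_\ast$ preserves well defined cells, and hence good
  cells. We obtain a map $T_G \rightarrow T'_{G'}$ extending $u$.
  Identities and composites are preserved because they are preserved on
  terms.
\end{proof}

Putting these lemmas together gives our first theorem.

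\begin{theorem}
  \label{thm:relinj}
  Let $\base$ be a $\Pi W$-pretopos, and let
  $\fami = (K_i \subseteq L_i)_{i \in I}$ be a family of inclusions of
  modules on a site in $\base$.
  \begin{enumerate}
  \item If $(|K_i|)_{i \in I}$ has a cover base, then there is a
    functor $T$ from separated modules to separated $\fami$-injective
    modules, with natural monomorphisms $M \rightarrow T(M)$.
  \item If $\base$ satisfies $\wisc$, then such a functor exists for
    every $\fami$, and we can take each $T(M)$ to be a sheaf.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For the first part, put $T(M) := T_G$ and apply lemmas
  \ref{lem:monic} (with $D = \emptyset$), \ref{lem:extension} and
  \ref{lem:functor}. For the second, add the inclusions of lemma
  \ref{lem:sheaf} to $\fami$ before choosing a cover base.
\end{proof}

\section{Acyclic Resolutions}
\label{sec:acyclic}

Throughout this section we assume that $\base$ satisfies $\wisc$.

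\subsection{Review of Yoneda's $\Ext$}

Every module $L$ has an associated sheaf $\mathbf{a}L$. For instance,
we can take the sections of the sheaf $T(L^s)$ that lie locally in
$L^s$. It follows in the usual way that sheaves form an abelian
category, in which the epimorphisms are the locally surjective maps.

For sheaves $A$ and $M$ and $k \geq 1$, an element of $\Ext^k(A, M)$ is
an exact sequence
\begin{equation*}
  0 \rightarrow M \rightarrow E_1 \rightarrow \cdots \rightarrow E_k
  \rightarrow A \rightarrow 0
\end{equation*}
up to the usual equivalence, and $\Ext^0(A, M) := \Hom(A, M)$. We use
two standard facts \cite[Chapter XII]{maclane}. A short exact sequence
in either variable induces a long exact sequence of $\Ext$ groups, and
a sequence as above represents zero if $E_k \rightarrow A$ splits. For
each fixed $k$ these are proved by finite diagram arguments, which need
neither choice nor excluded middle.

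Sheaf cohomology is the special case
$H^k(U, M) := \Ext^k(\mathbf{a}R[U], M)$, and cohomology of the whole
site is $\Ext^k(\mathbf{a}R, M)$. At this point we do not know that
these groups are sets, or that any useful class of sheaves makes them
vanish.

\subsection{Weakly Initial Presentations}

\begin{lemma}
  \label{lem:presentations}
  For every family of sheaves $(A_t)_t$ there is a family of exact
  sequences of sheaves
  \begin{equation*}
    0 \rightarrow K_s \rightarrow P_s \rightarrow A_{t(s)} \rightarrow 0
  \end{equation*}
  such that for every $t$ and every epimorphism $E \rightarrow A_t$,
  there exists $s$ with $t(s) = t$ for which $P_s \rightarrow A_t$
  factors through $E$.
\end{lemma}

\begin{proof}
  Take a cover base $q_j \colon Y_j \twoheadrightarrow |A_t|$, and
  write $U_y$ for the object under $q_j(y)$. For each $j$, and each
  function $\sigma$ assigning to $y \in Y_j$ a basic sieve on $U_y$,
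  let $Z_{j, \sigma}$ be the set of pairs $(y, f)$ with
  $f \in \sigma(y)$. Take a cover base
  $r_e \colon Y'_e \twoheadrightarrow Z_{j, \sigma}$ for this second
  family.

  The indices $s$ are the tuples $(t, j, \sigma, e)$. For $z \in Y'_e$
  with $r_e(z) = (y, f)$, let $V_z$ be the domain of $f$. We put
  $P_s := \mathbf{a}\bigoplus_{z \in Y'_e} R[V_z]$, and send the
  generator at $z$ to $q_j(y) \cdot f$. This map is locally surjective
  because $q_j$ and $r_e$ are surjective. Let $K_s$ be its kernel.

  Given an epimorphism $E \rightarrow A_t$, each section of $A_t$ has a
  basic sieve along which all its restrictions lift to $E$. The first
  cover base gives $j$ and a choice $\sigma$ of such sieves. The second
  gives $e$ and a choice of lifts indexed by $Y'_e$. These lifts define
  the required map $P_s \rightarrow E$.
\end{proof}

Starting from a family of sheaves $\mathcal{A}_0$, we apply the lemma
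repeatedly. We let $\fami_d$ be the family of inclusions
$K_s \subseteq P_s$ obtained from $\mathcal{A}_d$, and let
$\mathcal{A}_{d+1}$ be the family of the kernels $K_s$.

\begin{lemma}
  \label{lem:vanishing}
  Suppose that a sheaf $F$ is $\fami_d$-injective for all $d < n$. Then
  $\Ext^k(A, F) = 0$ whenever $A$ belongs to $\mathcal{A}_d$,
  $k \geq 1$ and $d + k \leq n$.
\end{lemma}

\begin{proof}
  We use induction on $k$. Let $\xi \in \Ext^k(A, F)$ be represented by
  a sequence ending in $E_k \rightarrow A$. There is a presentation
  $P_s \rightarrow A$ that factors through $E_k$. The pullback of $\xi$
  to $P_s$ then ends in a split epimorphism, and so is zero. By the
  long exact sequence, $\xi = \delta\eta$ for some
  $\eta \in \Ext^{k-1}(K_s, F)$.

  If $k > 1$ then $\eta = 0$ by the inductive hypothesis, since $K_s$
  belongs to $\mathcal{A}_{d+1}$. If $k = 1$ then $\eta$ is a
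  homomorphism $K_s \rightarrow F$. It extends to $P_s$, and so
  $\delta\eta = 0$.
\end{proof}

\subsection{Derived Functors}

\begin{theorem}
  \label{thm:acyclic}
  Let $\base$ be a $\Pi W$-pretopos satisfying $\wisc$. Let $(A_t)_t$
  be a family of sheaves of modules on a site in $\base$, and let $n$
  be an external positive integer. There is an endofunctor $T$ on
  sheaves, with natural monomorphisms $M \rightarrow T(M)$, such that
  the following hold for all $t$ and $M$.
  \begin{enumerate}
  \item $\Ext^k(A_t, T(M)) = 0$ for $1 \leq k \leq n$.
  \item Put $Z^0 := M$, $T^r := T(Z^r)$ and $Z^{r+1} := T^r / Z^r$. For
    $0 \leq k \leq n$, the group $\Ext^k(A_t, M)$ is naturally
    isomorphic to the $k$th cohomology of
    \begin{equation*}
      \Hom(A_t, T^0) \rightarrow \Hom(A_t, T^1) \rightarrow \cdots
      \rightarrow \Hom(A_t, T^{n+1}) .
    \end{equation*}
  \end{enumerate}
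  Consequently the functors $\Ext^k(A_t, -)$, for all $k \geq 0$, take
  values in abelian groups of $\base$ and form a universal
  $\delta$-functor.
\end{theorem}

\begin{proof}
  Take $\mathcal{A}_0 := (A_t)_t$, and apply theorem \ref{thm:relinj}
  to the union of $\fami_0, \ldots, \fami_{n-1}$. The first part is
  then lemma \ref{lem:vanishing}.

  For the second, left exactness identifies $\Hom(A_t, Z^k)$ with the
  group of $k$-cocycles, which settles the case $k = 0$. For
  $1 \leq k \leq n$, the first part and the long exact sequences for
  $0 \rightarrow Z^r \rightarrow T^r \rightarrow Z^{r+1} \rightarrow 0$
  give
  \begin{equation*}
    \Ext^k(A_t, M) \cong \Ext^1(A_t, Z^{k-1}) \cong
    \operatorname{coker}\big(\Hom(A_t, T^{k-1}) \rightarrow
    \Hom(A_t, Z^k)\big) .
  \end{equation*}
  Since $n$ was arbitrary, each $\Ext^k(A_t, -)$ with $k \geq 1$ is
  effaceable. Universality follows by \cite[Proposition 2.2.1]{tohoku},
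  whose proof needs no choice when the effacements are functorial.
\end{proof}

\begin{corollary}
  In $\zf + \wisc$, every sheaf of modules on a small site has a
  functorial resolution by sheaves $F$ such that $H^k(U, F) = 0$ for
  all objects $U$ and all $k \geq 1$.
\end{corollary}

\begin{proof}
  In $\zf + \wisc$ each set $X$ has a canonical cover base. It consists
  of all surjections onto $X$ in $V_\alpha$, where $\alpha$ is least
  such that these suffice. So, starting from the sheaves
  $\mathbf{a}R[U]$, we can define the whole sequence
  $(\fami_d)_{d \in \nat}$ by recursion. Apply theorem \ref{thm:relinj}
  to its union, and use lemma \ref{lem:vanishing}.
\end{proof}

Injective resolutions have the further advantage that direct images
preserve them, which is what one needs in order to compose derived
functors. We can arrange the corresponding property too.

\begin{proposition}
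  Let $f^\ast \dashv f_\ast$ be an adjunction, defined in the internal
  language, between the sheaves of modules on two sites, with $f^\ast$
  exact. Given a family $(B_v)_v$ in the codomain of $f_\ast$, we can
  choose $T$ in theorem \ref{thm:acyclic} so that also
  $\Ext^k(B_v, f_\ast T(M)) = 0$ for $1 \leq k \leq n$.
\end{proposition}

\begin{proof}
  Form the families $\fami'_0, \ldots, \fami'_{n-1}$ for $(B_v)_v$.
  Their images under $f^\ast$ are monomorphisms, which we add to the
  family defining $T$. By adjunction $f_\ast T(M)$ is
  $\fami'_d$-injective for $d < n$, and lemma \ref{lem:vanishing}
  applies.
\end{proof}

\section{Flabby Modules in Arbitrary Toposes}

Following Blechschmidt, an object $F$ of a topos is \emph{flabby} if,
internally, every subset $K \subseteq F$ with at most one element is
contained in a singleton. For a module this is injectivity relative to
the inclusions $R[p] \subseteq R$, where $p$ ranges over the subsets of
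$1$. So theorem \ref{thm:relinj} gives enough flabby modules in any
topos with natural number object that satisfies $\wisc$.

For this particular family the subobject classifier allows a direct
construction with no choice. It is an internal version of Godement's
resolution \cite{godement}, with points replaced by Boolean subtoposes
as in Barr's covering theorem \cite{barr}. Blechschmidt's result for
$\neg\neg$-separated modules corresponds to the factor $p = \bot$.

\begin{theorem}
  \label{thm:flabby}
  In any elementary topos, every module $M$ over a ring $R$ embeds
  functorially in a flabby module $F$. Moreover, there is an operation
  $\varepsilon$ on subsets of $F$ with at most one element such that
  $K \subseteq \{\varepsilon(K)\}$.
\end{theorem}

\begin{proof}
  We work internally. For $p \in \Omega$, let $j_p$ be the local
  operator $j_p(q) := ((q \Rightarrow p) \Rightarrow p)$, and let $M_p$
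  be the associated $j_p$-sheaf of $M$. Sheafification preserves finite
  limits \cite[Section A4.4]{johnstone}, so $M_p$ is an $R$-module, and
  $x \in M$ becomes zero in $M_p$ exactly when $j_p(x = 0)$ holds. Put
  $F := \Pi_{p \in \Omega} M_p$.

  Suppose that $x$ becomes zero in $F$. Taking $p$ to be the truth
  value of $x = 0$ we obtain $j_p(p)$, which is equivalent to $p$. So
  $M \rightarrow F$ is monic.

  Now let $K \subseteq M_p$ have at most one element, and let $q$ say
  that $K$ is inhabited. The proposition $r := q \vee (q \Rightarrow p)$
  is $j_p$-dense. Indeed, from $r \Rightarrow p$ we get
  $q \Rightarrow p$, hence $r$, hence $p$. Assuming $r$, we define an
  element of $M_p$ to be the element of $K$ if $q$ holds, and $0$ if
  $q \Rightarrow p$ holds. If both hold then so does $p$, in which case
  $j_p$ is constantly true and $M_p$ is a singleton. So the definition
  is consistent. Since $M_p$ is a sheaf, this partial element extends
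  uniquely to an element $\varepsilon_p(K)$, and
  $K \subseteq \{\varepsilon_p(K)\}$. We define $\varepsilon$ on $F$
  componentwise.
\end{proof}

\section{Realizability Toposes Do Not Have Enough Injectives}

In this section we work in $\mathbf{ZFC}$, and fix the realizability
topos on a non trivial pca, for example the effective topos. We refer
to \cite{vanoosten} for the following facts. Assemblies form a full
subcategory closed under finite limits, and a map of assemblies is
determined by its underlying function. Partitioned assemblies are
projective, and every object is covered by one. The functor $\nabla$
from sets preserves finite limits, and each $\nabla X$ is projective.

\subsection{Groups Modulo Bounded Elements}

Let $H$ be an abelian group with a chosen subset of \emph{steps}. Write
$\|h\|$ for the least number of steps and negatives of steps with sum
$h$, or $\infty$ if there is none. Let $B(H)$ be the assembly of those
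$h$ with $\|h\| < \infty$, where $h$ is realized by the numerals
$d \geq \|h\|$. It is a subgroup of $\nabla H$, since addition is
tracked by addition of numerals. We put $\widehat{H} := \nabla H/B(H)$.

Our counterexample is $M := \widehat{\integ}$, where the only step is
$1$. We will show that for any group $F$ containing $M$, there is a
larger group $\widehat{H}$ too big to be mapped to $F$ over $M$.

\subsection{Shift Graphs}

We use the shift graphs of Erd\H{o}s and Hajnal \cite{erdoshajnal}. Fix
an infinite cardinal $\kappa$ and put $\mu := \beth_\omega(\kappa)^+$.
For $n \in \nat$, let $V_n$ be the set of strictly increasing
$(2n+1)$-tuples in $\mu$. For all $\xi_0 < \cdots < \xi_{2n+1}$ there
is an arc from $(\xi_0, \ldots, \xi_{2n})$ to
$(\xi_1, \ldots, \xi_{2n+1})$.

\begin{lemma}
  \label{lem:shift}
  \begin{enumerate}
  \item Every colouring of $V_n$ with $\kappa$ colours has an arc whose
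    ends have the same colour.
  \item A closed walk in $V_n$ of length at most $n$ traverses as many
    arcs forwards as backwards.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the Erd\H{o}s--Rado theorem \cite{erdosrado}, the colouring has an
  infinite homogeneous subset of $\mu$. Any $2n + 2$ of its elements
  give the required arc.

  For the second part, follow the middle entry of the initial tuple.
  Each forward step moves it one place to the left, and each backward
  step one place to the right, so it survives $n$ steps. At the end of
  a closed walk it must be back in the middle, since the entries of a
  tuple are distinct.
\end{proof}

Let $V$ be the disjoint union of the $V_n$, and let $H$ be the free
abelian group on $V$ and one further generator $z$. The steps of $H$
are $z$ and the elements $y - x + nz$, for each arc $x \rightarrow y$
in $V_n$.

\begin{lemma}
  \label{lem:embeds}
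  The map $a \mapsto az$ induces a monomorphism
  $M \rightarrow \widehat{H}$.
\end{lemma}

\begin{proof}
  We have $\|az\| \leq |a|$, so the map is well defined. It is monic if
  we can compute a bound on $|a|$ from a bound on $\|az\|$. We show
  that $\|az\| \leq d$ implies $|a| \leq d^2$.

  Write $az$ as a sum of at most $d$ signed steps. The coefficient of
  each vertex is zero, so the signed arcs from each $V_n$ decompose
  into closed walks of length at most $d$. If $n \geq d$, these
  contribute nothing to the coefficient of $z$, by lemma
  \ref{lem:shift}. Each remaining step contributes at most $d$ in
  absolute value.
\end{proof}

\subsection{The Counterexample}

\begin{theorem}
  \label{thm:noinj}
  For every monomorphism of abelian groups $u \colon M \rightarrow F$,
  there is an abelian group $E$ containing $M$ such that no morphism
  $f \colon E \rightarrow F$, additive or not, satisfies
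  $f(e + m) = f(e) + u(m)$ for all $e \in E$ and $m \in M$.
\end{theorem}

\begin{proof}
  Cover $F$ by a partitioned assembly $P$, and let $\kappa$ be an
  infinite cardinal bounding the size of its underlying set. Take
  $E := \widehat{H}$ for this $\kappa$, which contains $M$ by lemma
  \ref{lem:embeds}. Suppose that $f$ exists.

  By projectivity, the composite
  $\nabla V \rightarrow E \rightarrow F$ lifts to a map
  $h \colon \nabla V \rightarrow P$. Its underlying function is a
  colouring of $V$. By lemma \ref{lem:shift}, we can choose for each
  $n$ an arc $x_n \rightarrow y_n$ in $V_n$ with $h(x_n) = h(y_n)$. The
  two sequences give maps $\nabla\nat \rightarrow \nabla V$ whose
  composites with $h$ are equal. So, internally,
  $f(x_n) = f(y_n)$ for all $n \in \nabla\nat$.

  The map $\nabla\nat \rightarrow \nabla H$ sending $n$ to
  $y_n - x_n + nz$ factors through $B(H)$, since it is tracked by the
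  constant $1$. Hence $x_n = y_n + [n]$ in $E$, where $[n]$ is the
  class of $n$ in $M$. Applying $f$ gives $u([n]) = 0$, and so
  $[n] = 0$, for all $n \in \nabla\nat$.

  This says that the inclusion $\nabla\nat \rightarrow \nabla\integ$
  factors through $B(\integ)$. All elements of $\nabla\nat$ share a
  realizer, so a tracking of this factorisation yields a single numeral
  that bounds every natural number. This is a contradiction.
\end{proof}

\begin{corollary}
  \label{cor:noinj}
  The following hold in the realizability topos on any non trivial pca.
  \begin{enumerate}
  \item The group $M$ does not embed in any injective abelian group.
  \item For every abelian group $F$ containing $M$, some $F$-torsor
    $Y \rightarrow X$ has no section. In particular, flabby groups need
    not be acyclic.
  \item There is no family $\fami$ such that every $\fami$-injective
    abelian group is injective.
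  \end{enumerate}
\end{corollary}

\begin{proof}
  If $F$ were injective, then $u$ would extend to a homomorphism on
  $E$, contradicting the theorem. This also applies to internal
  injectivity, because $1$ is projective.

  For the second part, let $Y$ be the pushout of $E$ and $F$ under $M$,
  which is an $F$-torsor over $X := E/M$. Given a section $s$, the map
  $f(e) := e - s([e])$ takes values in $F$ and contradicts the theorem.
  By theorem \ref{thm:flabby} we can take $F$ to be flabby.

  Finally, the topos satisfies $\wisc$, so $M$ embeds in a
  $\fami$-injective group by theorem \ref{thm:relinj}. By the first
  part, this group is not injective.
\end{proof}

\section{Conclusion}

\subsection{Comparison With Existing Constructions}

In $\mathbf{ZFC}$, theorem \ref{thm:relinj} is the transfinite half of
Baer's argument, and its use to make $\Ext$ vanish is familiar from
Eklof and Trlifaj \cite{ekloftrlifaj}. What we add is a proof that does
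without ordinals, choice functions and power sets.

The use of trees over a cover base, and of hereditarily well defined
trees, is taken from \cite{swan}. Related methods were used by Fiore,
Pitts and Steenkamp \cite{fps} to construct quotient inductive types in
toposes with universes and $\wisc$. Those constructions produce initial
algebras. They do not address whether the generators embed, which for
us is lemma \ref{lem:monic}. That lemma also lets us manage with one
cover base where Swan uses two. In exchange, our $T(M)$ has no
universal property, because we do not identify cells with the same
attaching map.

Lemma \ref{lem:presentations} is in the spirit of Verdier's computation
of cohomology by hypercovers \cite{sga4}, and of Roberts's use of
$\wisc$ to bound the size of categories of anafunctors \cite{roberts}.
Such arguments bound the size of cohomology groups. Cohomology and
$\Ext$ can also be defined in homotopy type theory, see for example
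Christensen and Flaten \cite{christensenflaten}. The additional content
of theorem \ref{thm:acyclic} is the existence of resolutions by acyclic
sheaves.

\subsection{Directions for Future Work}

We used $\wisc$ a number of times that grows with the degree. We do not
know whether, in an arbitrary $\Pi W$-pretopos satisfying $\wisc$, a
single embedding can be made acyclic in all degrees. Nor have we
determined the weakest choice principle that gives theorem
\ref{thm:acyclic}.

It would also be useful to treat unbounded complexes. Lemmas
\ref{lem:finite} to \ref{lem:monic} suggest a way to show that
attaching acyclic cells preserves quasi-isomorphisms, which would be
the first step towards a constructive theory of unbounded derived
functors.

\end{document}
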